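\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathbb O}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bK}{\mathbf K}
\newcommand{\bO}{\mathbf O}
\newcommand{\bL}{\mathbf L}
\newcommand{\bSp}{\mathbf{Sp}}
\newcommand{\Perm}{\mathbf{Perm}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
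\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uSp}{\underline{\mathrm{Sp}}^\otimes}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\UCom}{\mathrm{UCom}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Un}{Un}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
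\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\plaxlim}{lax\,lim^{\dagger}}

\title{Norms for compact Lie groups and arbitrary operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that strictly commutative algebras in orthogonal $G$-spectra model \emph{normed algebras} in genuine $G$-spectra for every compact Lie group $G$. We also show that Schwede's \emph{ultra-commutative global ring spectra}, taken with respect to all compact Lie groups, form a partially lax limit of the $\infty$-categories of $H$-spectra. For finite groups these are theorems of Lenz, Linskens, and P\"utzst\"uck.

Both results are special cases of one rectification theorem, which holds for every coloured topological operad and needs no cofibrancy hypothesis. In particular, it applies to $N_\infty$-operads and to equivariant little disk operads.
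\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Norms are among the most effective tools for computing with equivariant cohomology theories. Greenlees and May used norms along finite index inclusions of compact Lie groups to prove a completion theorem for equivariant bordism \cite{GM}, and norms for cyclic $2$-groups are central to the work of Hill, Hopkins, and Ravenel on the Kervaire invariant \cite{HHR}. The standard source of norms is a strictly commutative multiplication on an orthogonal $G$-spectrum. We write $\UCom_G$ for the $\infty$-category obtained from these \emph{ultra-commutative $G$-ring spectra} by inverting the stable equivalences.

Bachmann and Hoyois \cite{BH21} introduced \emph{normed algebras} as a higher categorical description of this structure. Lenz, Linskens, and P\"utzst\"uck \cite{LLP} proved that the two notions agree when $G$ is finite. However, bordism and $K$-theory are naturally defined for all compact Lie groups, and many equivariant ring spectra are only algebras over a smaller operad. In this article we remove both restrictions.

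\subsection*{Normed algebras for compact Lie groups}
Let $\GG$ be the $\infty$-category of finite disjoint unions of groupoids $\bB H$, with $H$ a compact Lie group. Let $\Span(\GG)$ be the $\infty$-category of spans $X\leftarrow Z\to Y$ in which $Z\to Y$ is a finite covering. Deriving restrictions, smash products, and Hill--Hopkins--Ravenel norms yields a functor
\[
 \uSp\colon\Span(\GG)\to\Cat,\qquad \bB H\mapsto\Sp_H,
\]
see Construction~\ref{constr:sp}. Let $\FF_G$ be the finite coproduct completion of the orbit category of $G$, and define $\Span(\FF_G)$ in the same way. As for finite groups, a \emph{normed $G$-ring spectrum} is a section of $\uSp$ over $\Span(\FF_G)$ that is cocartesian on the backwards maps. These form an $\infty$-category $\CAlg_G(\uSp)$.

\begin{introthm}[See Corollary~\ref{cor:com}]\label{thm:A}
For every compact Lie group $G$ there is an explicit equivalence
\[
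 \UCom_G\simeq\CAlg_G(\uSp)
\]
compatible with the forgetful functors to $\Sp_G$.
\end{introthm}

For finite $G$ this is \cite[Theorem A]{LLP}. Hilman, Juran, and Stewart \cite{HJS} have recently constructed finite index norms on $G$-spectra for compact Lie groups by means of a universal property. We follow \cite{LLP} in defining the norms as derived functors, and we neither use nor prove a comparison with their construction.

\subsection*{Global ultra-commutativity}
A map of orthogonal $G$-spectra is a \emph{$G$-global equivalence} if its restriction along every continuous homomorphism $H\to G$ from a compact Lie group is a stable equivalence of $H$-spectra. Inverting these maps among strictly commutative algebras gives an $\infty$-category $\UCom_{G\text{-gl}}$. For $G=1$ its objects are Schwede's ultra-commutative global ring spectra \cite[Chapter 5]{Sch}.

\begin{introthm}[See Corollary~\ref{cor:com}]\label{thm:B}
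For every compact Lie group $G$ there is an equivalence
\[
 \UCom_{G\textup{-gl}}\simeq\plaxlim_{\bB H\in\Span(\GG_{/\bB G})}\Sp_H,
\]
where the faithful backwards maps are marked. It is natural in continuous homomorphisms.
\end{introthm}

The corresponding statement in \cite{LLP} concerns the localization that only sees finite groups $H$. The version without multiplications is due to Linskens, Nardin, and Pol \cite{LNP}.

\subsection*{Other operads}
An operad $\cO$ in $G$-spaces determines a $G$-$\infty$-operad $\cO^\otimes\to\Span(\FF_G)$. Its space of operations indexed by a finite $H$-set $T$ is $\cO(T)^H$.

\begin{introthm}[See Corollary~\ref{cor:operad}]\label{thm:C}
Let $G$ be a compact Lie group and let $\cO$ be any operad in $G$-spaces. The localization of the category of strict $\cO$-algebras in orthogonal $G$-spectra at the stable equivalences is equivalent to the $\infty$-category of $\cO^\otimes$-algebras in $\uSp$.
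\end{introthm}

Non-equivariantly, results of this kind go back to Elmendorf--Mandell \cite{EM} and Pavlov--Scholbach \cite{PS}. For finite $G$, Marc \cite{Mar24,Mar26} rectifies algebras over $N_\infty$-operads in $G$-\emph{spaces}. We know of no earlier rectification theorem for general $G$-operads in $G$-spectra, even for finite $G$. Our $\cO^\otimes$ is a span version of the genuine operadic nerve of Bonventre \cite{Bon} and Nardin--Shah \cite{NS}. It has the same spaces of operations, but we do not compare the two constructions formally.

All three theorems are instances of Theorem~\ref{thm:main}, which treats an arbitrary coloured topological operad and an arbitrary family of compact Lie groups acting on its colours.

\subsection*{Strategy and outline}
As in \cite{LLP}, the main task is to show that the comparison functor preserves free algebras. That article does so with a formula for free global algebras and then deduces the equivariant case. Its distributive contexts require pullbacks that $\GG$ does not have once Lie groups are allowed. We instead \emph{recognize} free algebras by their geometric fixed points. These turn norms into tensor products, and the criterion we obtain involves only an ordinary colimit over a mapping space. On the pointset level it reduces to the classical formula for the fixed points of a free quotient. We need no stable model structure on algebras.

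In Section~\ref{sec:normed} we construct $\uSp$ and the comparison functor and state the general theorem. Section~\ref{sec:free} proves the recognition principle and applies it to strict free algebras. Section~\ref{sec:comparison} completes the proof, and Section~\ref{sec:applications} deduces Theorems~\ref{thm:A}--\ref{thm:C}. Appendix~\ref{app} computes the geometric fixed points of norms for compact Lie groups.

\section{Normed categories for compact Lie groups}\label{sec:normed}

\begin{convention}
Spaces are compactly generated and weak Hausdorff. A \emph{topological category} is a category enriched in spaces, so its objects carry no topology. We write $\Fun$ for the topological category of continuous functors and $N$ for the coherent nerve. Given a functor $\cD\colon J\to\Cat$, we write $f_\otimes$ for $\cD(f)$. A \emph{section} of $\cD$ is a section of its cocartesian unstraightening $\Un(\cD)\to J$.
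\end{convention}

\subsection{Spans and permutative categories}
A \emph{compact groupoid} is a topological groupoid with finitely many objects whose automorphism groups are compact Lie groups. These form an $\infty$-category $\GG$ with mapping spaces $N\Fun(Y,X)$. Thus $\Map(\bB K,\bB H)\simeq\coprod_{[\alpha]}BC(\alpha)$, where $\alpha$ runs through the conjugacy classes of continuous homomorphisms and $C(\alpha)$ is the centralizer. Since nearby homomorphisms are conjugate, $\GG$ is the finite coproduct completion of the global orbit category of Gepner--Henriques, see \cite[\S6]{LNP}.

Let $\OO\subset\GG$ consist of the faithful functors, and let $\EE\subset\GG$ consist of the functors that are full and bijective on components. For a surjection $K\to K'$, the map $\Map(\bB K',\bB H)\to\Map(\bB K,\bB H)$ is the inclusion of the components that kill the kernel. Hence $(\EE,\OO)$ is a factorization system.

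A \emph{covering} is a map equivalent to the projection $\int T\to Y$ from the category of elements of a continuous functor $T$ from $Y$ to finite sets. Equivalently, it is faithful and the images of automorphism groups have finite index. The fibre of $\Map(Y',\int T)\to\Map(Y',Y)$ over $g$ is the set $\lim g^*T$. So the pullback of $\int T$ along $g$ exists in $\GG$ and is $\int g^*T$. We may therefore form the $\infty$-category $\Span(\GG)$ with arbitrary backwards maps and coverings as forwards maps \cite{HHLN}.

To construct functors out of $\Span(\GG)$ we use a strict model, in the spirit of the description of spans of finite sets as the Lawvere theory of commutative monoids.

\begin{construction}\label{constr:borel}
Let $\Perm$ be the category of permutative topological categories and continuous strict symmetric monoidal functors. It is enriched in topological categories via monoidal transformations. Write $\Sym X$ for the free permutative topological category on $X$, whose objects are the finite strings of objects of $X$. Let $\bK$ have the compact groupoids as objects, and set
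\[
 \bK(X,Y)=\Perm(\Sym Y,\Sym X)\cong\Fun(Y,\Sym X).
\]
Applying $N$ to these topological groupoids gives a category enriched in Kan complexes, hence an $\infty$-category $\cK$. The inclusions $X\subset\Sym X$ define a functor $\GG^\op\to\cK$.

For $\cD\in\Perm$, the assignment $X\mapsto N\Perm(\Sym X,\cD)\cong N\Fun(X,\cD)$ is a simplicial functor to quasi-categories. It thus defines a functor $\cD^\flat\colon\cK\to\Cat$. If $\alpha\colon Y\to\Sym X$ sends $y$ to $(x_1,\dots,x_n)$, then $(\alpha_\otimes E)(y)=E(x_1)\otimes\dots\otimes E(x_n)$.
\end{construction}

For finite groups this is the Borel normed category of \cite{Put}. Without norms it is the continuous Borel construction of Brink and Lenz \cite{BL}.

\begin{proposition}\label{prop:span}
The functor $\GG^\op\to\cK$ extends to an equivalence $\Theta\colon\Span(\GG)\to\cK$.
\end{proposition}
\begin{proof}
We use the universal property of spans \cite{Mac}, \cite[Theorem 2.2.7]{EH}. Suppose a functor from $\GG^\op$ to an $(\infty,2)$-category sends each covering $n$ to a morphism $n^*$ with a left adjoint $n_!$, and that these adjoints satisfy the Beck--Chevalley condition for all pullbacks. Then it extends uniquely to the $(\infty,2)$-category of spans. The extension sends the forwards map $n$ to $n_!$, and maps of spans to the $2$-cells induced by the counits.

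Let $\Fam X$ be defined like $\Sym X$, but with arbitrary maps of indexing sets in place of permutations. Setting $\bK^+(X,Y)=\Perm(\Fam Y,\Fam X)\cong\Fun(Y,\Fam X)$ gives an $(\infty,2)$-category with underlying $\infty$-category $\cK$. For $n\colon Z=\int T\to Y$, define $n_!\colon Y\to\Fam Z$ by $y\mapsto((y,t))_{t\in T(y)}$. This is left adjoint to $n^*$: the unit is the inclusion of a summand and the counit is the fold map. The Beck--Chevalley map for $\int g^*T$ is the identity. We obtain $\Theta$, which is essentially surjective.

On $\Map(*,Y)$, the functor $\Theta$ is the usual equivalence between coverings of $Y$ and functors from $Y$ to finite sets. For general $X$, the map $X\to *$ lets us view the mapping spaces from $X$ to $Y$ on both sides as spaces over $\Map(*,Y)$. In $\Span(\GG)$ the fibre over $n$ is $\Map_\GG(Z,X)$, included by composition with $n$. In $\cK$ we have a Kan fibration $N\Fun(Y,\Sym X)\to N\Fun(Y,\Sym *)$, and composition with $n_!$ identifies its fibre over $T$ with $N\Fun(Z,X)$. So $\Theta$ is fully faithful.
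\end{proof}

From now on we identify $\cK$ with $\Span(\GG)$.

\subsection{Equivariant spectra}
Let $\bSp$ be the topological category of orthogonal spectra, replaced by an equivalent permutative category. Write $\bO(V,W)$ for the Thom space of the orthogonal complement bundle over the manifold $\bL(V,W)$ of linear isometric embeddings, and set $F_V=\bO(V,-)$. A representation is \emph{effective} if it is non-zero and faithful. We recall two facts about a compact Lie group $H$.

First, orthogonal $H$-spectra carry a topological \emph{level model structure} \cite[\S1.2]{DHLPS}. Its weak equivalences and fibrations are detected by the functors $E\mapsto E(V)^L$, for closed $L\le H$ and $L$-representations $V$. Its generating cofibrations are the maps
\begin{equation}\label{eq:cells}
 H_+\wedge_LF_V\wedge(S^{k-1}\to D^k)_+ .
\end{equation}
The stable model structure has the same cofibrations, has the $H$-$\Omega$-spectra as fibrant objects, and presents $\Sp_H$.

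Second, choose an exhaustive sequence $W_0\subset W_1\subset\cdots$ of effective representations in a complete $H$-universe. The \emph{geometric fixed points} are the functor $N\Fun(\bB H,\bSp)\to\Sp$ given by
\begin{equation}\label{eq:phi}
 \Phi^HE=\colim_m\Sigma^{-W_m^H}\Sigma^\infty E(W_m)^H .
\end{equation}
This descends to a colimit preserving functor on $\Sp_H$. A map of $H$-spectra is a stable equivalence if and only if it is inverted by $\Phi^L$ for all closed $L\le H$ \cite[Proposition 3.3.10]{Sch}.

A functor $X\to\bSp$ is called cofibrant if it is so at every object, and likewise for stable equivalences. The next result is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:diagonal}
Let $\alpha\colon\bB K\to\Sym X$ pick out the string $(x_t)_{t\in T}$, so that $T$ is a finite $K$-set. Let $H_t\le\Aut(x_t)$ be the image of the stabilizer of $t$. If $E\colon X\to\bSp$ is cofibrant, then so is $\alpha_\otimes E$, and there is a natural equivalence
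\[
 \bigotimes_{[t]\in T/K}\Phi^{H_t}E(x_t)\simeq\Phi^K(\alpha_\otimes E).
\]
\end{proposition}

\begin{construction}\label{constr:sp}
By the proposition, the cofibrant objects form a subfunctor $\bSp^\flat_c\subset\bSp^\flat$. Applying it to all closed subgroups of $K$ shows that the transition functors of $\bSp^\flat_c$ preserve stable equivalences. Inverting these pointwise defines
\[
 \uSp\colon\Span(\GG)\to\Cat,\qquad \textstyle\coprod_j\bB H_j\mapsto\prod_j\Sp_{H_j}.
\]
The same formula shows that all its transition functors preserve sifted colimits. Those for backwards maps preserve all colimits.

Cofibrant replacement in the level model structure is right adjoint to each inclusion $\bSp^\flat_c(X)\subset\bSp^\flat(X)$. By \cite[Proposition 7.3.2.6]{HA}, these adjoints assemble into a right adjoint over $\Span(\GG)$ to the inclusion of unstraightenings. We obtain a composite
\[
 \Lambda\colon\Un(\bSp^\flat)\to\Un(\bSp^\flat_c)\to\Un(\uSp).
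\]
Restriction to a closed subgroup preserves level equivalences. Hence $\Lambda$ preserves cocartesian edges over faithful backwards maps.
\end{construction}

\subsection{Operads and the comparison functor}
Fix a topological operad $\cQ$ with a set of colours. Its envelope $\Env\cQ\in\Perm$ has the strings of colours as objects. A morphism is a map of indexing sets together with an operation for each fibre. We write $\bA=\Perm(\Env\cQ,\bSp)$ for the topological category of strict $\cQ$-algebras.

\begin{definition}
An \emph{equivariant colour} is a continuous functor $\xi\colon\bB H\to\Env\cQ$, for a compact Lie group $H$, whose value is a string of length one. A \emph{family} $\cF$ is a class of equivariant colours closed under restriction along injective homomorphisms. A map $A\to A'$ in $\bA$ is an \emph{$\cF$-equivalence} if $A\xi\to A'\xi$ is a stable equivalence of $H$-spectra for every $\xi\in\cF$.
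\end{definition}

\begin{construction}
Let $\cQ^\otimes_\cF\subset\Un((\Env\cQ)^\flat)$ be the full subcategory of the pairs $(X,\xi)$ such that $\xi$ restricts to an element of $\cF$ at each object of $X$. It is essentially small. For $a=(X,\xi)$ and $b=(Y,\eta)$ we have
\begin{equation}\label{eq:maps}
 \Map(a,b)\simeq\colim_{\alpha\in N\Fun(Y,\Sym X)}Z_\alpha,
\end{equation}
where $Z_\alpha$ is the space of natural transformations $\alpha_\otimes\xi\to\eta$. In particular, $b$ is the product of its connected components.

A morphism of $\cQ^\otimes_\cF$ is \emph{inert} if it is a cocartesian lift of a faithful backwards map. Such lifts exist because $\cF$ is a family. So the inert maps form a wide subcategory $\cI$, and $\cI\to\OO^\op$ is a left fibration. A morphism is \emph{active} if the backwards leg of its underlying span lies in $\EE$.
\end{construction}

\begin{lemma}\label{lem:fact}
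The inert and active maps form a factorization system on $\cQ^\otimes_\cF$.
\end{lemma}
\begin{proof}
On $\Span(\GG)$ we argue as in \cite[\S3.4]{LLP}. Every span factors uniquely as a backwards map followed by a forwards map \cite[Proposition 4.9]{HHLN}. The backwards map factors uniquely as a map in $\OO^\op$ followed by one in $\EE^\op$. Active spans compose, because $\EE$ is stable under pullback along coverings. This gives a factorization system on $\Span(\GG)$. It lifts along any functor that has cocartesian lifts of its left class \cite[Proposition 2.1.2.5]{HA}.
\end{proof}

\begin{definition}
Let $\cE$ be the restriction of $\uSp$ to $\cQ^\otimes_\cF$. A \emph{normed $(\cQ,\cF)$-algebra} is a section of $\cE$ that sends inert maps to cocartesian edges. These form the partially lax limit
\[
 \cA=\plaxlim_{\cQ^\otimes_\cF}\cE .
\]
If $b$ has components $\bB H_1,\dots,\bB H_r$, we define $\Phi_b\colon\cE(b)\to\Sp$ by $(E_j)\mapsto\bigotimes_j\Phi^{H_j}E_j$.
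\end{definition}

Since the transition functors preserve sifted colimits, $\cA$ has sifted colimits and they are computed pointwise. Since $\cF$ is a family, the functors $B\mapsto\Phi_bB(b)$ for connected $b$ are jointly conservative on $\cA$.

\begin{construction}
Composition in $\Perm$ is a natural transformation $N\bA\times(\Env\cQ)^\flat\to\bSp^\flat$. We unstraighten it, restrict to $\cQ^\otimes_\cF$, and compose with $\Lambda$. This gives the \emph{comparison functor}
\[
 \Psi\colon N\bA\to\cA,\qquad \Psi(A)(X,\xi)=A\xi .
\]
It inverts exactly the $\cF$-equivalences. By construction it is compatible with restriction along maps of operads that respect the families.
\end{construction}

\begin{theorem}\label{thm:main}
For every coloured topological operad $\cQ$ and every family $\cF$, the functor $\Psi$ exhibits $\cA$ as the Dwyer--Kan localization of the $1$-category of strict $\cQ$-algebras in orthogonal spectra at the $\cF$-equivalences.
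\end{theorem}

The proof occupies the next two sections.

\section{Recognizing free algebras}\label{sec:free}

\subsection{Free algebras on the pointset level}
For $a=(X,\xi)$, the functor $\bA\to\Fun(X,\bSp)$, $A\mapsto A\xi$, has a left adjoint $P_a$. At a colour $d$ it is given by
\[
 P_a(E)(d)=\bigvee_{[\vec x]}\cQ(\xi\vec x;d)_+\wedge_{\Aut(\vec x)}E(x_1)\wedge\dots\wedge E(x_n),
\]
where $\vec x=(x_1,\dots,x_n)$ runs through the isomorphism classes in $\Sym X$. Let $V$ be a representation of $X$ that is effective at every object, and put $P_{a,V}=P_a(F_V)$. We have $\alpha_\otimes F_V=F_{V_\alpha}$, where $V_\alpha$ is the corresponding indexed direct sum.

\begin{lemma}\label{lem:fixed}
For every equivariant colour $\eta$ on $\bB K$ and every $K$-representation $W$, the unit and the algebra structure induce a homeomorphism
\[
 \bigvee_{[\alpha\colon\bB K\to\Sym X]}(Z_\alpha)_+\wedge_{C(\alpha)}\bO(V_\alpha,W)^K\cong(P_{a,V}\eta)(W)^K ,
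\]
where $C(\alpha)$ is the automorphism group of $\alpha$. The summands are well-pointed, and the orbits agree with the based homotopy orbits.
\end{lemma}
\begin{proof}
Suppose $Y$ is a $(K\times\Gamma)$-space on which the compact Lie group $\Gamma$ acts freely. Then $(Y/\Gamma)^K\cong\coprod_{[\alpha\colon K\to\Gamma]}Y^\alpha/C(\alpha)$, where $Y^\alpha$ denotes the fixed points of the graph of $\alpha$ \cite[Proposition B.17]{Sch}.

Take $\Gamma=\Aut(\vec x)$ and $U=\bigoplus_iV_{x_i}$. As $V$ is effective, $\Gamma$ acts faithfully on $U$, hence freely on $\bL=\bL(U,W)$. Let $S\to\bL$ be the fibrewise compactification of the complement bundle, so that $\bO(U,W)=S/\bL$. Applying the formula to $\cQ(\xi\vec x;d)\times S$ and its closed subspace $\cQ(\xi\vec x;d)\times\bL$ gives the homeomorphism.

The inclusion $\bL^\alpha\subset S^\alpha$ is a $C(\alpha)$-equivariant h-cofibration, which gives well-pointedness. The spaces $Z_\alpha\times S^\alpha$ and $Z_\alpha\times\bL^\alpha$ map equivariantly to the free $C(\alpha)$-manifold $\bL^\alpha$. They are therefore principal bundles over their quotients, and their orbits are homotopy orbits.
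\end{proof}

\begin{remark}\label{rk:free}
The same proof applies if $X$ has infinitely many components, and if each $F_{V_x}$ is smashed with an unbased space with a disjoint basepoint. This only changes the spaces $Z_\alpha$.
\end{remark}

A normed algebra $A$ and a map $u\colon E\to A(a)$ determine cocones $f_\otimes E\to f_\otimes A(a)\to A(b)$ indexed by $f\in\Map(a,b)$. We obtain maps
\begin{equation}\label{eq:criterion}
 \colim_{f\in\Map(a,b)}\Phi_b(f_\otimes E)\longrightarrow\Phi_bA(b).
\end{equation}

\begin{proposition}\label{prop:pointset}
For $A=\Psi(P_{a,V})$ and the unit $u\colon F_V\to A(a)$, the map \eqref{eq:criterion} is an equivalence for every connected $b$.
\end{proposition}
\begin{proof}
Write $b=(\bB K,\eta)$ and $P=P_{a,V}$. Since $F_V$ is cofibrant, the cocone is the image under $\Lambda$ of the analogous cocone in $N\Fun(\bB K,\bSp)$. In terms of \eqref{eq:maps}, the latter sends $\theta\in Z_\alpha$ to
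\[
 \alpha_\otimes F_V\xrightarrow{\alpha_\otimes u}\alpha_\otimes(P\xi)=P(\alpha_\otimes\xi)\xrightarrow{P\theta}P\eta .
\]
By \eqref{eq:phi} it suffices to show that each functor $E\mapsto E(W)^K$ sends this cocone to a colimit in $\Spc_*$. We compute the colimit first over the fibres $Z_\alpha$, on which the diagram is constant, and then over $N\Fun(\bB K,\Sym X)\simeq\coprod BC(\alpha)$. The displayed formula is continuous and strictly natural in $\alpha$. So the resulting map
\[
 \bigvee_{[\alpha]}\big((Z_\alpha)_+\wedge\bO(V_\alpha,W)^K\big)_{hC(\alpha)}\to(P\eta)(W)^K
\]
is the projection to the strict orbits followed by the homeomorphism of Lemma~\ref{lem:fixed}. It is an equivalence by that lemma.
\end{proof}

\subsection{Geometric equivalences}
We now show that this property characterizes free algebras.

\begin{theorem}\label{thm:recognition}
Let $A\in\cA$, and let $u\colon E\to A(a)$ be a map such that \eqref{eq:criterion} is an equivalence for every connected $b$. Then $u$ induces an equivalence $\Map_\cA(A,B)\simeq\Map_{\cE(a)}(E,B(a))$ for every $B\in\cA$.
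\end{theorem}

We will use the pointwise formula for relative Kan extensions \cite[\S\S4.3.1--4.3.2]{HTT}. Let $J$ be small, and let $\cD\colon J\to\Cat$ have cocomplete values and colimit preserving transition functors. Then colimits of sections are pointwise, and restriction along any $j\colon I\to J$ with $I$ small has a left adjoint
\begin{equation}\label{eq:kan}
 (j_!C)(b)=\colim_{(a,\ f\colon ja\to b)}f_\otimes C(a).
\end{equation}
In particular, evaluation at $a$ has a left adjoint $\Fr_a$, with $\Fr_a(E)(b)=\colim_{f\in\Map(a,b)}f_\otimes E$.

Let $\cI_0\subset\cI$ be the full subcategory of connected objects. A map of sections of $\cE$ over $\cI_0$ is a \emph{geometric equivalence} if its component at each $b$ is inverted by $\Phi_b$.

\begin{lemma}\label{lem:inert}
If $B$ is a cocartesian section of $\cE$ over $\cI_0$, then $\Map(-,B)$ inverts all geometric equivalences of sections over $\cI_0$.
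\end{lemma}
\begin{proof}
The sections over $\cI_0$ form a presentable stable $\infty$-category. Let $b$ lie over $\bB H$, let $K\le H$ be closed with inert lift $b\to b'$, and let $V$ be an effective $K$-representation. The unit of induction gives a map
\[
 s\colon\Fr_{b'}(F_V)\to\Fr_b(H_+\wedge_KF_V).
\]
Let $S$ be the set of all shifts of these maps. A section $C$ is $S$-local if and only if, for all such data, the mapping spectrum out of $F_V$ inverts $\Res^H_KC(b)\to C(b')$. So cocartesian sections are local. Conversely, let $C$ be local. Two-out-of-three for $L\le K\le H$ shows that this structure map is inverted by the mapping spectrum out of $K_+\wedge_LF_V$, for all closed $L\le K$ and effective $L$-representations $V$. These objects generate $\Sp_K$, so $C$ is cocartesian.

We claim that $s$ is a geometric equivalence. Let $c\in\cI_0$ lie over $\bB J$. Then $\Phi^Js(c)$ is the colimit over $h\in\Map_{\cI_0}(b,c)$ of the maps
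\begin{equation}\label{eq:induced}
 \colim_g\Phi^Jg^*F_V\to\Phi^Jh^*(H_+\wedge_KF_V),
\end{equation}
where $g$ runs through the space of factorizations of $h$ through $b'$. As $\cI\to\OO^\op$ is a left fibration, this is the space of maps $\bB J\to\bB K$ over $\bB H$.

Consider the operad with one colour, with $H$ as unary operations, and with no other operations. Take the family of all its equivariant colours. Its algebras are orthogonal $H$-spectra, and the associated $\infty$-category is $(\GG_{/\bB H})^\op$. The comparison functor sends a cofibrant $H$-spectrum to its family of restrictions, and $P_{\bB K,V}=H_+\wedge_KF_V$. Thus \eqref{eq:induced} is an instance of Proposition~\ref{prop:pointset}, which proves the claim.

Geometric equivalences form a strongly saturated class, since each $\Phi_b$ preserves colimits. Hence every $S$-localization map $C\to LC$ is one. If $C\to C'$ is a geometric equivalence, then $LC\to LC'$ is a geometric equivalence between cocartesian sections. It is therefore an equivalence.
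\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
Norms do not preserve colimits, so we cannot apply \eqref{eq:kan} to $\cE$ over $\cQ^\otimes_\cF$. Let $\widehat\cE(b)$ be the free cocompletion of $\cE(b)$ under small colimits \cite[\S5.3.6]{HTT}. This defines a functor $\widehat\cE$ with colimit preserving transition functors, together with a fully faithful natural transformation $y\colon\cE\to\widehat\cE$.

Let $\widehat\Phi_b$ be the colimit preserving extension of $\Phi_b$. Call a map of sections of $\widehat\cE$, over $\cQ^\otimes_\cF$ or over $\cI$, a geometric equivalence if its component at \emph{every} $b$ is inverted by $\widehat\Phi_b$.

\emph{Step 1: the map $\Fr_a(yE)\to yA$ adjoint to $u$ is a geometric equivalence.} Applying $\widehat\Phi_b$ gives \eqref{eq:criterion}. If $b$ has components $b_j$, then $\Map(a,b)=\prod_j\Map(a,b_j)$ and $A(b)\simeq(A(b_j))_j$. So this map is the tensor product of the maps \eqref{eq:criterion} for the $b_j$, and these are equivalences.

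\emph{Step 2: over $\cI$, the functor $\Map(-,yB)$ inverts geometric equivalences.} Forming colimits gives a left adjoint $|{-}|\colon\widehat\cE(b)\to\cE(b)$ of $y$. It commutes with the transition functors of inert maps, because these preserve colimits in $\cE$. Hence $\Map_\cI(C,yB)\simeq\Map_\cI(|C|,B)$.

For any $b$, the $\infty$-category of inert maps from $b$ to connected objects is a disjoint union of $\infty$-categories with initial objects $b\to b_j$. The maps $B(b)\to B(b_j)$ are cocartesian and $\cE(b)=\prod_j\cE(b_j)$, so they form a relative product diagram. Thus $B|_\cI$ is the relative right Kan extension of $B|_{\cI_0}$, and $\Map_\cI(|C|,B)\simeq\Map_{\cI_0}(|C|,B)$. For connected $b$ we have $\widehat\Phi_b\simeq\Phi_b\circ|{-}|$. So Lemma~\ref{lem:inert} applies.

\emph{Step 3: left Kan extension along $j\colon\cI\to\cQ^\otimes_\cF$ preserves geometric equivalences.} By Lemma~\ref{lem:fact}, the inclusion of the active maps into the indexing category of \eqref{eq:kan} is a right adjoint, hence cofinal. Let $f\colon a'\to b$ be active. Its backwards leg is full and bijective on components, so Proposition~\ref{prop:diagonal} gives $\Phi_bf_\otimes\simeq\Phi_{a'}$. Therefore also $\widehat\Phi_bf_\otimes\simeq\widehat\Phi_{a'}$. It follows that $\widehat\Phi_b$ takes the map induced by a geometric equivalence to a colimit of equivalences.

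\emph{Step 4: conclusion.} The restriction $j^*$ is conservative and preserves colimits. So every section $C$ of $\widehat\cE$ is the colimit of its bar resolution $(j_!j^*)^{\bullet+1}C$. Naturally in $C$ we obtain
\[
 \Map(C,yB)\simeq\lim_{[n]\in\Delta}\Map_\cI\big((j^*j_!)^nj^*C,\,j^*yB\big).
\]
By Steps 2 and 3, this functor of $C$ inverts geometric equivalences. Step 1 now gives
\[
 \Map(A,B)\simeq\Map(yA,yB)\simeq\Map(\Fr_a(yE),yB)\simeq\Map(E,B(a)).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:free}
For $B\in\cA$, the unit induces an equivalence
\[
 \Map_\cA(\Psi P_{a,V},B)\simeq\Map_{\cE(a)}(F_V,B(a)).
\]
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:pointset} with Theorem~\ref{thm:recognition}.
\end{proof}

\section{Strict algebras as normed algebras}\label{sec:comparison}

\subsection{Level equivalences}
For $b=(\bB H,\xi)$ with $\xi\in\cF$ and an effective $H$-representation $V$, put $\ev_{b,V}(A)=(A\xi)(V)^H$. This functor is corepresented by $P_{b,V}$. A map in $\bA$ is a \emph{level equivalence}, or a \emph{level fibration}, if all the $\ev_{b,V}$ send it to a weak equivalence, or to a Serre fibration. By \eqref{eq:phi}, level equivalences are $\cF$-equivalences.

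\begin{proposition}\label{prop:level}
The level equivalences and level fibrations define a topological model structure on $\bA$. If $\cM$ denotes the associated $\infty$-category, then each $\ev_{b,V}\colon\cM\to\Spc$ preserves sifted colimits.
\end{proposition}
\begin{proof}
We adapt the treatment of cell attachments in \cite[\S VII.3]{EKMM}. We abbreviate any $\ev_{b,V}$ to $\ev$. Fixed points commute with geometric realization, with cobase change along closed embeddings, and with colimits of chains of closed embeddings \cite[Proposition B.1]{Sch}.

The category $\bA$ is bicomplete, and it is tensored and cotensored over unbased spaces. Limits, cotensors, and filtered colimits are formed on underlying spectra. So are geometric realizations: realization of simplicial spectra is symmetric monoidal, so its adjunction with $E\mapsto E^{\Delta^\bullet}$ lifts to algebras. Call an algebra \emph{free} if it is a coproduct of algebras $P_{b,V}\otimes S=P_b(F_V\wedge S_+)$, for spaces $S$.

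\emph{Step 1: coproducts.} Let $A$ be any algebra and let $R_1,\dots,R_n$ be free. Regard them as $\mathbb N^n$-graded algebras, with $A$ in degree $0$ and the generators of $R_i$ in the $i$-th unit degree. Taking the wedge of all degrees is a symmetric monoidal left adjoint from graded spectra to spectra. So is taking the wedge of the degrees whose $i$-th entry vanishes. Hence $A\amalg R_1\amalg\dots\amalg R_n$ splits as a wedge indexed by $\mathbb N^n$, compatibly with the unary operations. The coproduct that omits $R_i$ is the wedge of the summands whose $i$-th entry vanishes.

\emph{Step 2: cells.} Let $P=P_{b,V}$, and let $A\to A'$ be a cobase change of $P\otimes(S^{k-1}\to D^k)$. Since $D^k$ is the mapping cylinder of $S^{k-1}\to*$, the algebra $A'$ is the realization of the simplicial algebra
\[
 B_n=A\amalg(P\otimes S^{k-1})^{\amalg n}\amalg P .
\]
Its degeneracies are the inclusions that omit one of the middle summands. By Step 1, the degenerate part of $B_n$ for $n\geq1$ has a wedge complement $N_n$, and $B_0=A\vee N_0$. So $A'$ arises from $A\vee N_0$ by successively attaching $N_n\wedge\Delta^n_+$ along $N_n\wedge\partial\Delta^n_+$. In particular, $A\to A'$ is levelwise a closed embedding, and the same description holds after applying $\ev$.

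\emph{Step 3: the model structure.} By Step 2, the small object argument applies to the maps $P\otimes(S^{k-1}\to D^k)$ and $P\otimes(D^k\to D^k\times[0,1])$. A cobase change of a map of the second kind is the inclusion of a deformation retract in $\bA$. So $\ev$ takes it to a closed embedding that is a homotopy equivalence. Transfinite composites of such maps are weak equivalences, and the model structure exists by the usual transfer criterion. It is topological because $\ev$ preserves cotensors. All objects are fibrant, so $\cM$ is the coherent nerve of the cofibrant objects \cite[Theorem 1.3.4.20]{HA}.

\emph{Step 4: cofibrations.} Call $A$ \emph{good} if $\ev(A\amalg R)$ is well-pointed for every $\ev$ and every free $R$. The initial algebra is good by Lemma~\ref{lem:fixed} and Remark~\ref{rk:free}. Suppose $A$ is good, and apply Step 2 to $A\amalg R\to A'\amalg R$. Each $\ev(N_n)$ is a retract of a well-pointed space, hence well-pointed. So $\ev(A\amalg R)\to\ev(A'\amalg R)$ is a closed unbased h-cofibration, and $A'$ is good. By transfinite induction and passage to retracts, all cofibrant algebras are good, and $\ev$ takes cofibrations between them to closed h-cofibrations.

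\emph{Step 5: sifted colimits.} It suffices to treat filtered colimits and geometric realizations \cite[Corollary 5.5.8.17]{HTT}. Filtered colimits reduce as usual to transfinite composites. Diagrams in $\cM$ indexed by a small $1$-category can be represented by strict diagrams \cite[Theorem 7.9.8]{Cis}.

A transfinite composite is represented by a chain of cofibrations between cofibrant objects. By Step 4, $\ev$ preserves its homotopy colimit. A simplicial object is represented by a Reedy cofibrant simplicial algebra $A_\bullet$, and its colimit is $|A_\bullet|$. The degeneracies of $A_\bullet$ are cofibrations between cofibrant objects, so those of $\ev A_\bullet$ are closed h-cofibrations. The realization of such a simplicial space is its homotopy colimit \cite[Proposition A.1]{Seg}. As $\ev|A_\bullet|\cong|\ev A_\bullet|$, this finishes the proof.
\end{proof}

\subsection{The comparison}
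\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cT\subset\cM$ be the full subcategory of all $P_{a,V}$ with $a\in\cQ^\otimes_\cF$ and $V$ effective. These are the finite coproducts of the $P_{b,V}$ with $b$ connected. They are compact projective by Proposition~\ref{prop:level}, and they jointly detect equivalences. By \cite[Proposition 5.5.8.22]{HTT}, $\cM$ is therefore the sifted cocompletion $\Fun^\times(\cT^\op,\Spc)$ of $\cT$.

The induced functor $\Psi\colon\cM\to\cA$ preserves sifted colimits. Indeed, this can be tested with the functors $\Phi_b$ for connected $b$, and $\Phi_b\Psi(A)(b)$ is given by \eqref{eq:phi} in terms of the $\ev_{b,W_m}(A)$. By Corollary~\ref{cor:free}, $\Psi|_\cT$ preserves finite coproducts. For $B\in\cA$, the presheaf $\Map(\Psi(-),B)$ on $\cT$ thus preserves finite products and defines an object $RB\in\cM$. The equivalence $\Map(A,RB)\simeq\Map(\Psi A,B)$ extends from $\cT$ to $\cM$ under sifted colimits. So $R$ is right adjoint to $\Psi$.

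We claim that the counit $\epsilon\colon\Psi RB\to B$ is an equivalence. Let $b=(\bB H,\xi)$ be connected. Represent $\epsilon(b)$ by a map $E\to E'$ of orthogonal $H$-spectra, where $E$ is a level cofibrant replacement of $(RB)\xi$ and $E'$ is an $H$-$\Omega$-spectrum. For effective $V$, the map $E(V)^H\to E'(V)^H\simeq\Map_{\Sp_H}(F_V,E')$ is the composite
\[
 \Map(P_{b,V},RB)\xrightarrow{\Psi}\Map(\Psi P_{b,V},\Psi RB)\xrightarrow{\epsilon}\Map(\Psi P_{b,V},B)\to\Map_{\Sp_H}(F_V,B(b)).
\]
The first two maps compose to the adjunction equivalence, and the third is an equivalence by Corollary~\ref{cor:free}. By \eqref{eq:phi}, $\Phi_b\epsilon(b)$ is an equivalence. This holds for all connected $b$, which proves the claim.

Thus $\Psi\colon\cM\to\cA$ has a fully faithful right adjoint, so it is the localization at the maps it inverts. Finally, $\cM$ is the localization of the $1$-category of strict algebras at the level equivalences, and a strict map is inverted by $\Psi$ exactly if it is an $\cF$-equivalence.
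\end{proof}

\section{Applications to equivariant and global ring spectra}\label{sec:applications}
Let $G$ be a compact Lie group and $\cO$ an operad in $G$-spaces. The semidirect product $\cO\rtimes G$ of Salvatore and Wahl \cite{SW} has $\cO(n)\times G^n$ as its space of $n$-ary operations. Its algebras in $\bSp$ are the $\cO$-algebras in orthogonal $G$-spectra. Each continuous homomorphism $H\to G$ defines an equivariant colour of $\cO\rtimes G$. Let $\mathrm{gl}$ be the family of all these, and $\mathrm{eq}$ the subfamily of the injective ones. The corresponding equivalences are the $G$-global equivalences and the stable equivalences of $G$-spectra, respectively.

\begin{lemma}\label{lem:com}
There are equivalences
\[
 (\Com\rtimes G)^\otimes_{\mathrm{gl}}\simeq\Span(\GG_{/\bB G})\qquad\text{and}\qquad(\Com\rtimes G)^\otimes_{\mathrm{eq}}\simeq\Span(\FF_G)
\]
over $\Span(\GG)$. They identify the inert maps with the faithful backwards maps and with all backwards maps, respectively.
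\end{lemma}
\begin{proof}
We have $\Env(\Com\rtimes G)=\Fam\bB G$. So the associated functor on $\cK$ underlies the $2$-functor on $\bK^+$ corepresented by $\bB G$. Its composite with $\Theta$ is therefore the universal extension to spans of the functor $N\Fun(-,\Fam\bB G)$ on $\GG^\op$. By Cnossen, Lenz, and Ramzi \cite[\S3]{CLR}, such an extension is given by Barwick's unfurling. This means that its cocartesian unstraightening consists of the spans in the cartesian unstraightening over $\GG$ whose backwards leg is cartesian and whose forwards leg lies over a covering.

The functors with values in $\bB G\subset\Fam\bB G$ are closed under restriction and span the right fibration $\GG_{/\bB G}$. This gives the first equivalence, naturally in $G$. Coverings are faithful, so the full subcategory on the faithful maps to $\bB G$ is $\Span(\OO_{/\bB G})$. Finally, $G/H\mapsto(\bB H\to\bB G)$ defines an equivalence $\FF_G\simeq\OO_{/\bB G}$ \cite[\S6]{LNP}.
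\end{proof}

\begin{corollary}\label{cor:com}
The functor $\Psi$ induces equivalences
\[
 \UCom_G\simeq\CAlg_G(\uSp)\qquad\text{and}\qquad\UCom_{G\textup{-gl}}\simeq\plaxlim_{\bB H\in\Span(\GG_{/\bB G})}\Sp_H .
\]
They are natural in injective and in arbitrary continuous homomorphisms, respectively. The forgetful functors $\UCom_{G\textup{-gl}}\to\UCom_G\to\Sp_G$ correspond to restriction of sections.
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:main} and Lemma~\ref{lem:com} with the naturality of $\Psi$.
\end{proof}

\begin{construction}
Put $\cO^\otimes=(\cO\rtimes G)^\otimes_{\mathrm{eq}}$. The map $\cO\to\Com$ induces a functor $\cO^\otimes\to\Span(\FF_G)$. The inert maps are cocartesian lifts of the backwards maps. Disjoint unions are products, and their projections are inert. So $\cO^\otimes$ is a $G$-$\infty$-operad in the sense of \cite[\S2.4]{LLP}. An \emph{$\cO^\otimes$-algebra} in $\uSp$ is a section over $\cO^\otimes$ that is cocartesian on the inert maps.

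Consider a span with target $G/H$ whose forwards leg has the $n$-element $H$-set $T$ as its fibre. By \eqref{eq:maps}, the space of morphisms of $\cO^\otimes$ over it is a fibre of the projection $(\cO(n)\times G^n)^H\to(G^n)^H$. The action on the product is diagonal. So this fibre is $\cO(T)^H$, the fixed points of $\cO(n)$ under the graph subgroup of $G\times\Sigma_n$ defined by $T$.
\end{construction}

\begin{corollary}\label{cor:operad}
Let $\cO$ be any operad in $G$-spaces.
\begin{enumerate}
\item Strict $\cO$-algebras in orthogonal $G$-spectra, localized at the stable equivalences, are equivalent to $\cO^\otimes$-algebras in $\uSp$.
\item If $\cO\to\cO'$ induces weak equivalences $\cO(T)^H\to\cO'(T)^H$ for all closed $H\le G$ and finite $H$-sets $T$, then restriction is an equivalence between these localizations.
\item If $\cO$ is an $N_\infty$-operad \cite{BH15}, then $\cO^\otimes\subset\Span(\FF_G)$ is the wide subcategory of the spans whose forwards leg has $\cO$-admissible fibres. Thus strict $\cO$-algebras model normed algebras with exactly the admissible norms.
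\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is Theorem~\ref{thm:main}. In (2), the functor $\cO^\otimes\to\cO'^\otimes$ is essentially surjective, and it is fully faithful by the above description of morphisms. In (3), $\cO(T)^H$ is weakly contractible for admissible $T$ and empty otherwise.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} has further special cases. The operad $\cO\rtimes G$ makes sense for any Lie group $G$, including infinite discrete groups. Its family of compact subgroups yields algebras in the proper $G$-spectra of \cite{DHLPS}. The family $\mathrm{gl}$ gives a $G$-global version of Corollary~\ref{cor:operad}(1), and one may restrict to any class of compact Lie groups closed under subgroups. For the trivial operad one obtains the description of global spectra in \cite{LNP}.
\end{remark}

\appendix
\section{Geometric fixed points of norms}\label{app}
For finite groups, Proposition~\ref{prop:diagonal} is essentially contained in \cite[Appendix B]{HHR}. We follow the same filtration argument, with Illman's theorem as the additional input.

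\begin{proof}[Proof of Proposition~\ref{prop:diagonal}]
Write $T=\coprod_{i=1}^rK/K_i$. Then
\[
 \alpha_\otimes E\cong\mathsf N(E)\coloneqq\bigwedge_i\Nm_{K_i}^K\rho_i^*E_i
\]
for continuous homomorphisms $\rho_i\colon K_i\to H_i$ and cofibrant $H_i$-spectra $E_i$. Passing to retracts, we may assume that $E_i$ is the colimit of a sequence $*=E_i^{(-1)}\to E_i^{(0)}\to\cdots$ of cobase changes of wedges of maps \eqref{eq:cells}.

\emph{Cofibrancy.} Let $M$ be a disjoint union of closed smooth $K$-manifolds, with Euclidean $K$-vector bundles $\nu$ and $\epsilon$. For a $K$-space $Z$ over $M$, let $F_\nu Z$ be the orthogonal $K$-spectrum whose value at $W$ is the Thom space of the complement bundle over $\{(z,\phi):\phi\in\bL(\nu_z,W)\}$. This construction preserves colimits in $Z$, and $F_\nu Z\wedge F_{\nu'}Z'\cong F_{\nu\times\nu'}(Z\times Z')$. Call $F_\nu S(\epsilon)\to F_\nu D(\epsilon)$ a \emph{manifold cell}.

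A compact smooth $K$-manifold is a $K$-CW complex relative to its boundary \cite{Ill}. Over a cell $K/L\times D^k$, the bundle $\nu$ has the form $(K\times_LV)\times D^k$. So manifold cells are built from maps \eqref{eq:cells}, and they are cofibrations. Conversely, a wedge of maps \eqref{eq:cells} is a manifold cell. Manifold cells are stable under restriction along continuous homomorphisms, because these are smooth.

Filter $\mathsf N(E)=\bigwedge_{t\in T}E_t$ by the unions of the $\bigwedge_tE_t^{(m_t)}$ with $\sum_tm_t\le m$. The $m$-th step is a cobase change of a wedge, indexed by the tuples with $\sum_tm_t=m$, of pushout products of manifold cells with bases $M_{t,m_t}$. This wedge is a manifold cell with base $\coprod_{(m_t)}\prod_tM_{t,m_t}$, on which $K$ acts smoothly. Hence $\mathsf N(E)$ is cofibrant.

\emph{The diagonal.} In particular, restriction to closed subgroups preserves cofibrancy. We may therefore replace $H_i$ by the image of $\rho_i$, and choose the cell structures anew. Let $(V_{i,m})_m$ be exhaustive sequences for the $H_i$, and put $V_m=\bigoplus_i\Ind_{K_i}^K\rho_i^*V_{i,m}$. The diagonals give linear isomorphisms $\bigoplus_iV_{i,m}^{H_i}\cong V_m^K$ and continuous maps
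\[
 \bigwedge_iE_i(V_{i,m})^{H_i}\to\mathsf N(E)(V_m)^K,\qquad(e_i)_i\mapsto\bigwedge_i\bigwedge_{k\in K/K_i}ke_i .
\]
These are compatible with the structure maps. Enlarging $(V_m)$ to an exhaustive sequence for $K$ and passing to colimits, we obtain a natural map
\[
 \Delta\colon\bigotimes_i\Phi^{H_i}E_i\to\Phi^K\mathsf N(E).
\]

Filter the source spaces by giving $E_i^{(m)}$ the weight $[K:K_i]\,m$. Then the diagonal maps are filtered, and both filtrations consist of h-cofibrations of well-pointed spaces. On associated graded objects we obtain the diagonal for the spectra $\bigvee_mE_i^{(m)}/E_i^{(m-1)}$. To show that $\Delta$ is an equivalence, we may thus assume that each $E_i$ is a wedge of spectra $(H_i)_+\wedge_LF_V\wedge S^k$.

In that case $\mathsf N(E)$ is a wedge indexed by the choices of one summand for each $t\in T$. Only the $K$-invariant choices contribute to the fixed points. So both sides preserve wedges in each $E_i$, and we may assume $E_i=(H_i)_+\wedge_{L_i}F_{V_i}\wedge S^{k_i}$.

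If some $L_i\ne H_i$, then both sides vanish. Indeed, $H_i/L_i$ has no $H_i$-fixed points, and as $\rho_i$ is surjective, the $K$-space coinduced from $\rho_i^*(H_i/L_i)$ has no $K$-fixed points.

Otherwise $\mathsf N(E)=F_V\wedge S^U$, where $V=\bigoplus_i\Ind_{K_i}^K\rho_i^*V_i$ and $U=\bigoplus_i\Ind_{K_i}^K\mathbb R^{k_i}$. The tautological map $S^{U^K}\to(F_V\wedge S^U)(V)^K$ induces the standard equivalence $\Sigma^{-V^K}\Sigma^\infty S^{U^K}\simeq\Phi^K(F_V\wedge S^U)$, and likewise for each $E_i$. Under these equivalences, $\Delta$ is a desuspension of the diagonal homeomorphism $\bigwedge_iS^{k_i}\cong S^{U^K}$.
\end{proof}

\end{document}
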